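\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Theorem]{Example}

\newcommand{\pf}{\medskip\noindent{\sc Proof: }}
\newcommand\Alg{\operatorname{Alg}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\id{{\operatorname{id}}}
\newcommand\HM{{}_H\underline{\mathcal M}}
\newcommand\MH{\underline{\mathcal M}_H}
\numberwithin{equation}{section}

\title[Parameterization by Pairs of Characters]{A Short Proof of the
Parameterization of Representations by Pairs of Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H = U{\otimes}A$ be an algebra which factors into subalgebras $U$
and $A$. Radford and Schneider gave conditions under which the objects
of a category $\HM$ of left $H$-modules are classified by pairs
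$(\rho, \chi)$, where $\rho$ is a character of $U$ and $\chi$ is a
character of $A$. We give a short proof of their theorem in its full
generality. Each object has a generating vector and a cogenerating
functional. One identity shows that either of these alone determines
both characters. As the two are chosen independently, the characters
depend on neither choice.
\end{abstract}

\maketitle

\section*{Introduction}
Let $U$ and $A$ be algebras over a field $k$. Smash products, Drinfeld
doubles, and the two-cocycle twists $(U{\otimes}A)^\sigma$ from the
theory of pointed Hopf algebras are examples of algebras $H$ which are
built on the vector space $U{\otimes}A$, contain $U$ and $A$ as
subalgebras, and satisfy $ua = u{\otimes}a$. For any such $H$, Radford
and Schneider \cite{Pairs} attach a left $H$-module $L(\rho, \chi)$ to
characters $\rho$ of $U$ and $\chi$ of $A$. Their main theorem
\cite[Theorem 3.3]{Pairs} assumes that characters are detected on
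suitable subalgebras $U' \subseteq U$ and $A' \subseteq A$. It concludes
that each object of a certain category $\HM$ is isomorphic to
$L(\rho, \chi)$ for exactly one pair $(\rho, \chi)$. This result
underlies their classification of irreducible representations in
\cite{Irr}; see also \cite{RSJ}. Our purpose is to simplify its proof.

An object of $\HM$ has an eigenvector $m$ for $A$ which generates it and
an eigenfunctional $p$ for $U$ which cogenerates it. The eigenvalues are
$\chi$ and $\rho$, and the problem is to show that they do not depend on
the choice of $m$ and $p$. By definition $\chi$ is read off from $m$ and
$\rho$ from $p$. One identity for the scalars $p(aum)$ shows that, under
the hypothesis of the theorem, $\chi$ can also be read off from $p$ and
$\rho$ from $m$. But $m$ and $p$ can be changed one at a time, and the
one which is kept fixed determines both characters. The theorem follows.

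In \cite{Pairs} the characters are treated in succession and by
different arguments. Lemma 3.1 there recovers $\rho$ from inclusions
between subspaces of $U$. Once $\rho$ is known, Lemma 3.2 recovers
$\chi$ by following a generator through an isomorphism and computing a
composite functional in two ways, with the aid of a bilinear form $\Psi$
between induced left and right modules. Uniqueness of the
one-dimensional $A$-submodule is then deduced from a duality between
left and right modules \cite[Proposition 2.9]{Pairs}. The argument above
replaces both lemmas, and the uniqueness statement comes out without the
duality.

Several of our ingredients are due to Radford and Schneider. The
argument for surjectivity is the one indicated in
\cite[Section 2.4]{Pairs}. Up to a factor the scalars $p(aum)$ are the
values of $\Psi$, an analog of the Shapovalov form. The fact that $U'$
acts on $m$ through $\rho$ is implicit in the proof of
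\cite[Lemma 3.1]{Pairs}, and for a class of pointed Hopf algebras it is
explicit in \cite[Theorem 1.3]{Irr}. Our contribution is to obtain this
fact and its mirror image from one identity, and to conclude by varying
$m$ and $p$ separately.

An earlier parameterization by pairs, for doubles of certain graded Hopf
algebras, was found by Radford \cite{Rad}. For algebras with a
triangular decomposition there are short proofs of related theorems by
Krop and Radford \cite[Theorem 3.3]{KR} and by Masuoka and Nakazawa
\cite[Theorem 2.3]{MN}; the latter also compares one-dimensional
submodules with one-dimensional quotients. Those proofs use a middle
factor and nilpotent augmentation ideals, which are not available in the
present setting.

Section \ref{SecPrelim} recalls the definitions and describes
$L(\rho, \chi)$ in terms of $m$ and $p$. The main theorem is proved in
Section \ref{SecMain}, where we also derive the corollaries drawn from
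it in \cite{Pairs}. Section \ref{SecTwist} treats twists of bialgebras.
The proofs do not depend on any result of \cite{Pairs} or \cite{Irr}.
Our statement numbers and comparisons refer to the arXiv versions of the
papers cited.

The field $k$ is arbitrary, tensor products are over $k$ unless marked
otherwise, and no space is assumed finite-dimensional unless we say so.
We write $\Alg(R, k)$ for the set of characters of an algebra $R$, and
square brackets denote isomorphism classes. The dual of a left module
$M$ is a right module by $(p{\cdot}h)(x) = p(hx)$.

\section{Preliminaries}\label{SecPrelim}
We fix algebras $U$ and $A$, and an algebra structure $H$ on the vector
space $U{\otimes}A$ such that
\begin{equation}\label{EqFactor}
(u{\otimes}a)(v{\otimes}b) = uv{\otimes}ab \qquad
\mbox{if $a = 1$ or $v = 1$.}
\end{equation}
We write $u$ for $u{\otimes}1$ and $a$ for $1{\otimes}a$. Then $U$ and
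$A$ are subalgebras, $ua = u{\otimes}a$, and $H = UA$.

Let $\rho \in \Alg(U, k)$ and $\chi \in \Alg(A, k)$. They define the
functional $\rho{\otimes}\chi$ on $H$ which sends $ua$ to
$\rho(u)\chi(a)$. The left module $H{\otimes}_Ak$ induced from $\chi$ is
identified with $U$ and denoted by $U_\chi$. The right module
$k{\otimes}_UH$ induced from $\rho$ is identified with $A$ and denoted
by $A_\rho$. The actions of $h \in H$ are
\begin{equation}\label{EqActions}
h{\cdot}_\chi u = (\id{\otimes}\chi)(hu) \qquad \mbox{and} \qquad
a{\cdot}_\rho h = (\rho{\otimes}\id)(ah).
\end{equation}
In particular $u{\cdot}_\chi v = uv$ for $u, v \in U$, and
$a{\cdot}_\chi 1 = \chi(a)1$ for $a \in A$. Set
$$
L(\rho, \chi) = U_\chi/I(\rho, \chi),
$$
where $I(\rho, \chi)$ is the largest $H$-submodule of $U_\chi$ inside
$\Ker \rho$.

Following \cite[Section 2.4]{Pairs}, let $\HM$ be the full subcategory
of left $H$-modules $M$ with two properties: some one-dimensional
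$A$-submodule generates $M$, and some $U$-submodule of codimension one
contains no non-zero $H$-submodule. We give names to the data involved.
\begin{itemize}
\item A {\em $\chi$-generator} of $M$ is a non-zero $m \in M$ such that
$am = \chi(a)m$ for all $a \in A$, and $Hm = M$.
\item A {\em $\rho$-cogenerator} of $M$ is a non-zero $p \in M^*$ such
that $p{\cdot}u = \rho(u)p$ for all $u \in U$, and $\Ker p$ contains no
non-zero $H$-submodule.
\end{itemize}
Thus $M \in \HM$ exactly when $M$ has a $\chi$-generator for some $\chi$
and a $\rho$-cogenerator for some $\rho$. Neither definition refers to
the other.

The coset of $1$ is a $\chi$-generator of $L(\rho, \chi)$, and the
functional induced by $\rho$ is a $\rho$-cogenerator. Both are non-zero
because $\rho(1) = 1$. Conversely:

\begin{Lemma}\label{LemBasic}
Let $M$ be a left $H$-module with a $\chi$-generator $m$ and a
$\rho$-cogenerator $p$. Then:
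\begin{enumerate}
\item[{\rm a)}] $p(hm) = (\rho{\otimes}\chi)(h)\,p(m)$ for all
$h \in H$.
\item[{\rm b)}] $M = Um$, and if $x \in M$ satisfies $p(Ax) = (0)$ then
$x = 0$.
\item[{\rm c)}] $p(m) \neq 0$ and $M \simeq L(\rho, \chi)$.
\end{enumerate}
\end{Lemma}

\pf Part a) holds for $h = ua$ by definition, hence for all $h$. For
part b), we have $M = UAm = Um$. If $p(Ax) = (0)$ then the submodule
$Hx = UAx$ lies in $\Ker p$, so it is zero.

For part c), the $H$-module map $f : U_\chi \longrightarrow M$ with
$f(1) = m$ is onto and satisfies $p{\circ}f = p(m)\rho$. Hence
$p(m) \neq 0$. A submodule $X$ of $U_\chi$ therefore lies in $\Ker \rho$
if and only if $f(X) \subseteq \Ker p$, that is, if and only if
$f(X) = (0)$. Thus $\Ker f = I(\rho, \chi)$. \qed

\section{The Main Theorem and Its Consequences}\label{SecMain}
Given subsets $U' \subseteq U$ and $A' \subseteq A$, consider the
following identity for $u \in U$ and $a \in A$:
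\begin{equation}\label{EqKey}
(\rho{\otimes}\chi)(au) = \rho(u)\chi(a) \qquad
\mbox{whenever $u \in U'$ or $a \in A'$.}
\end{equation}
It makes $\rho$ visible on the generator and $\chi$ visible on the
cogenerator.

\begin{Lemma}\label{LemKey}
Let $M$ be a left $H$-module with a $\chi$-generator $m$ and a
$\rho$-cogenerator $p$, and assume {\rm (\ref{EqKey})}. Then
$$
u'm = \rho(u')m \qquad \mbox{and} \qquad p{\cdot}a' = \chi(a')p
$$
for all $u' \in U'$ and $a' \in A'$.
\end{Lemma}

\pf By (\ref{EqKey}) and part a) of Lemma \ref{LemBasic},
$$
p(aum) = \rho(u)\chi(a)p(m) \qquad
\mbox{whenever $u \in U'$ or $a \in A'$.}
$$
With $u = u'$ this says that $p(Ax) = (0)$ for $x = u'm - \rho(u')m$.
With $a = a'$ it says that $p{\cdot}a' - \chi(a')p$ vanishes on $Um$.
Now apply part b) of Lemma \ref{LemBasic}. \qed
\medskip

We can now prove \cite[Theorem 3.3]{Pairs}.

\begin{Theorem}[Radford--Schneider]\label{ThmMain}
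Let $H = U{\otimes}A$ be an algebra satisfying {\rm (\ref{EqFactor})}.
Assume there are subalgebras $U' \subseteq U$ and $A' \subseteq A$ such
that:
\begin{enumerate}
\item[{\rm a)}] Characters of $U$ which agree on $U'$ are equal, and
$(ua){\cdot}_\chi u' = \chi(a)uu'$ for all $u \in U$, $a \in A$,
$u' \in U'$, and $\chi \in \Alg(A, k)$.
\item[{\rm b)}] Characters of $A$ which agree on $A'$ are equal, and
$a'{\cdot}_\rho (ua) = \rho(u)a'a$ for all $u \in U$, $a \in A$,
$a' \in A'$, and $\rho \in \Alg(U, k)$.
\end{enumerate}
Then $(\rho, \chi) \mapsto [L(\rho, \chi)]$ is a bijection from
$\Alg(U, k){\times}\Alg(A, k)$ to $[\HM]$.
\end{Theorem}

\pf The map is onto by part c) of Lemma \ref{LemBasic}. Put $u = 1$ in
a) and apply $\rho$; put $a = 1$ in b) and apply $\chi$. By
(\ref{EqActions}) the result is (\ref{EqKey}), for every pair of
characters.

Suppose that $M$ is isomorphic to both $L(\rho_1, \chi_1)$ and
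$L(\rho_2, \chi_2)$. Then $M$ has a $\chi_i$-generator $m_i$ and a
$\rho_i$-cogenerator $p_i$ for $i = 1, 2$. Lemma \ref{LemKey} applies to
any generator together with any cogenerator. Pair $m_1$ with $p_1$ and
with $p_2$, and then pair $p_1$ with $m_1$ and with $m_2$. This gives
$$
\rho_1(u')m_1 = u'm_1 = \rho_2(u')m_1 \qquad \mbox{and} \qquad
\chi_1(a')p_1 = p_1{\cdot}a' = \chi_2(a')p_1
$$
for all $u' \in U'$ and $a' \in A'$. Hence $\rho_1 = \rho_2$ and
$\chi_1 = \chi_2$. \qed
\medskip

This completes the proof of the main theorem. The hypothesis entered
only through the following consequence, which we call (P):
\begin{enumerate}
\item[] {\em There are subsets $U' \subseteq U$ and $A' \subseteq A$
such that characters of $U$ and of $A$ are determined by their values on
$U'$ and on $A'$ respectively, and {\rm (\ref{EqKey})} holds for all
pairs of characters.}
\end{enumerate}
So the conclusion of the theorem is valid whenever (P) holds. We next
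derive \cite[Corollaries 3.4--3.6]{Pairs} from (P).

Let $R(\chi, \rho)$ be the quotient of $A_\rho$ by its largest
$H$-submodule inside $\Ker \chi$. Define $\MH$ like $\HM$, using right
modules and interchanging $U$ and $A$.

\begin{Cor}\label{CorRight}
Assume {\rm (P)}. Then $(\chi, \rho) \mapsto [R(\chi, \rho)]$ is a
bijection from $\Alg(A, k){\times}\Alg(U, k)$ to $[\MH]$.
\end{Cor}

\pf The algebra $H^{op}$ factors as $A^{op}{\otimes}U^{op}$. For this
factorization $\chi{\otimes}\rho$ is the same functional as
$\rho{\otimes}\chi$ on $H$, so (P) is unchanged. The module
$L(\chi, \rho)$ for $H^{op}$ is $R(\chi, \rho)$. \qed

\begin{Cor}\label{CorUnique}
Assume {\rm (P)} and let $M \in \HM$. Then:
\begin{enumerate}
\item[{\rm a)}] $M$ has exactly one $A$-submodule of dimension one and
exactly one $U$-submodule of codimension one.
\item[{\rm b)}] Every non-zero morphism $f : M \longrightarrow M'$ in
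$\HM$ is an isomorphism.
\end{enumerate}
\end{Cor}

\pf Choose a $\chi$-generator $m$ and a $\rho$-cogenerator $p$ with
$p(m) = 1$. We use part b) of Lemma \ref{LemBasic} throughout the proof
of part a).

Let $kn$ be a one-dimensional $A$-submodule with character $\psi$. Then
$p(n) \neq 0$. By Lemma \ref{LemKey} we have
$\psi(a')p(n) = p(a'n) = \chi(a')p(n)$ for all $a' \in A'$, so
$\psi = \chi$. Now $x = n - p(n)m$ satisfies $p(Ax) = (0)$, and thus
$n \in km$.

Let $\Ker q$ be a $U$-submodule of codimension one, so that
$q{\cdot}u = \eta(u)q$ for some character $\eta$ of $U$. Then
$q(m) \neq 0$. By Lemma \ref{LemKey} we have
$\eta(u')q(m) = q(u'm) = \rho(u')q(m)$ for all $u' \in U'$, so
$\eta = \rho$. Now $q - q(m)p$ vanishes on $Um$, and thus $q \in kp$.

Part b) follows as in \cite{Pairs}. Let $m'$ and $p'$ be a generator and
a cogenerator of $M'$. Since $f(m) \neq 0$, part a) gives
$kf(m) = km'$, so $f$ is onto. Then $p'{\circ}f \neq 0$, and part a)
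gives $\Ker (p'{\circ}f) = \Ker p$. Hence the submodule $\Ker f$ lies in
$\Ker p$ and is zero. \qed

\begin{Cor}\label{CorSimple}
Assume {\rm (P)}, and assume that all finite-dimensional irreducible
left modules over $U$ and over $A$ have dimension one. Then:
\begin{enumerate}
\item[{\rm a)}] A finite-dimensional left $H$-module is irreducible if
and only if it belongs to $\HM$.
\item[{\rm b)}] The finite-dimensional irreducible left $H$-modules are
parameterized by the pairs $(\rho, \chi)$ with
$\dim L(\rho, \chi) < \infty$. If $U$ is finite-dimensional, these are
all the pairs.
\end{enumerate}
\end{Cor}

\pf Every non-zero finite-dimensional left $H$-module has an
$A$-submodule of dimension one and a $U$-submodule of codimension one.
If it is irreducible, these show that it belongs to $\HM$. Conversely,
let $M \in \HM$ be finite-dimensional with generator $m$. A non-zero
$H$-submodule of $M$ contains a one-dimensional $A$-submodule. This is
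$km$ by Corollary \ref{CorUnique}, so the submodule is $M$. We have
proved part a), and part b) follows from the parameterization of $\HM$.
\qed
\medskip

Neither half of the hypothesis of Theorem \ref{ThmMain} suffices alone.

\begin{Ex}
Let $H = {\rm M}_2(k)$, let $U$ consist of the diagonal matrices, and
let $A = k1 + kz$, where
$z = \left(\begin{smallmatrix} 1 & -1 \\ 1 & -1 \end{smallmatrix}\right)$.
Multiplication identifies $U{\otimes}A$ with $H$. Since $z^2 = 0$, the
algebra $A$ has a single character $\chi$, and hypothesis b) holds with
$A' = k1$. The irreducible module $k^2$ has the $\chi$-generator
$(1, 1)^t$. Its two coordinate functionals are cogenerators for the two
characters $\rho_1 \neq \rho_2$ of $U$. Hence
$L(\rho_1, \chi) \simeq L(\rho_2, \chi)$. The algebra $H^{op}$ shows
likewise that hypothesis a) is not enough.
\end{Ex}

\section{When $H$ is a Two-Cocycle Twist}\label{SecTwist}
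Let $U$ and $A$ be bialgebras, with sets of grouplike elements $G(U)$
and $G(A)$. Let $\tau : U{\otimes}A \longrightarrow k$ be a convolution
invertible skew pairing. This means that
\begin{align*}
\tau(u, ab) &= \tau(u_{(2)}, a)\tau(u_{(1)}, b), &
\tau(u, 1) &= \epsilon(u), \\
\tau(uv, a) &= \tau(u, a_{(1)})\tau(v, a_{(2)}), &
\tau(1, a) &= \epsilon(a)
\end{align*}
for all $u, v \in U$ and $a, b \in A$. The associated twist
$H = (U{\otimes}A)^\sigma$ of Doi and Takeuchi \cite{DoiTak} is an
algebra which satisfies (\ref{EqFactor}) and
\begin{equation}\label{EqTwist}
au = \tau(u_{(1)}, a_{(1)})\,u_{(2)}a_{(2)}\,\tau^{-1}(u_{(3)}, a_{(3)}).
\end{equation}
The computation in \cite[Section 4]{Pairs} verifies (P) for this
algebra. We include it in order to recover parts a)--c) of
\cite[Theorem 4.1]{Pairs}.

\begin{Theorem}
Let $H = (U{\otimes}A)^\sigma$ be as above. Assume that characters of
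$U$ and of $A$ are determined by their values on $G(U)$ and on $G(A)$
respectively. Then {\rm (P)} holds. Consequently
$(\rho, \chi) \mapsto [L(\rho, \chi)]$ is a bijection onto $[\HM]$, and
Corollaries {\rm \ref{CorRight}--\ref{CorSimple}} apply to $H$.
\end{Theorem}

\pf Take $U' = G(U)$ and $A' = G(A)$, and write $*$ for convolution. If
$\chi$ and $\psi$ are characters of $A$, then $\chi*\psi$ and
$\psi*\chi$ are characters which agree on $G(A)$, so they are equal. For
$g \in G(U)$ the functional $\psi = \tau(g, -)$ is a character of $A$
with convolution inverse $\tau^{-1}(g, -)$. By (\ref{EqTwist}),
$$
(\rho{\otimes}\chi)(ag) = \rho(g)\,(\psi*\chi*\psi^{-1})(a)
= \rho(g)\chi(a)
$$
for all $a \in A$. In the same way characters of $U$ commute, and for
$g \in G(A)$ the character $\eta = \tau(-, g)$ of $U$ gives
$$
(\rho{\otimes}\chi)(gu) = (\eta*\rho*\eta^{-1})(u)\,\chi(g)
= \rho(u)\chi(g)
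$$
for all $u \in U$. These two equations are (\ref{EqKey}). \qed

\end{document}
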